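\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\medskip}

\begin{document}

\begin{center}
{\large\bf Limits of the $n$-th Eigenvalue of Self-adjoint Discrete\\[0.05in]
Sturm-Liouville Problems without Non-degeneracy Assumptions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We study the $n$-th eigenvalue of a self-adjoint discrete Sturm-Liouville problem of any dimension as a function of the problem. We work in the closure of the usual space of problems, where the weights and the reciprocal leading coefficients may be singular and the characteristic polynomial may vanish identically. At every point of this closure, all possible limits of the eigenvalues of nearby problems are determined: they are exactly the solutions of a shifted interlacing inequality. This gives the cluster set and the exact discontinuity set of each eigenvalue function. For a fixed boundary condition, the jumps are characterized without the non-degeneracy assumption of Ren and Zhu. Sharp rates of blow-up and of convergence are also obtained.

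\medskip
{\it Mathematics Subject Classification}: 39A12; 34B24; 39A70; 15A22.

\sect{1. Introduction}

Let $d\ge1$ and $N\ge2$. Consider the discrete Sturm-Liouville equation (SLE)
$$-\nabla(P_n\Delta y_n)+Q_ny_n=\lambda W_ny_n,\qquad 1\le n\le N,\eqno(1.1)$$
where $y_n\in\C^d$, $\Delta y_n=y_{n+1}-y_n$, $\nabla y_n=y_n-y_{n-1}$, and the coefficients are Hermitian $d\times d$ matrices. With $u_n=P_n\Delta y_n$ and $R_n=P_n^{-1}$ it becomes
$$\nabla y_n=R_{n-1}u_{n-1},\qquad \nabla u_n=(Q_n-\lambda W_n)y_n,\qquad 1\le n\le N.\eqno(1.2)$$
A Sturm-Liouville problem (SLP) is formed by (1.2) and a self-adjoint boundary condition (BC)
$$AY+BU=0,\qquad Y=\binom{-y_0}{y_N},\quad U=\binom{u_0}{u_N},\eqno(1.3)$$
where the $2d\times2d$ matrices $A=(A_1,A_2)$ and $B=(B_1,B_2)$, with $2d\times d$ blocks, satisfy
$$\rank(A,B)=2d,\qquad AB^*=BA^*.\eqno(1.4)$$
We call the SLE and the SLP {\it classical} if all $R_n$ are invertible and all $W_n>0$. In general we assume only that $R_n$, $Q_n$ are Hermitian and $W_n\ge0$, and we take (1.2) as the equation. These are precisely the limits of classical SLEs.

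A non-classical problem $p$ may have nontrivial solutions for all $\lambda$. Let $s(p)$ be the minimum over $\lambda\in\C$ of the dimension of its solution space. As with the finite eigenvalues of Do\v sl\'y and Kratz [2], $\lambda$ is called an eigenvalue if this dimension exceeds $s(p)$, and the excess is its multiplicity. For classical problems $s(p)=0$, and this is the usual definition. The eigenvalues are real, and their number $k(p)$ is at most $Nd$ (see Section 2.2). We list them with multiplicity as $\lambda_0(p)\le\dots\le\lambda_{k(p)-1}(p)$ and put
$$\lambda_n(p)=-\infty\ \text{ for }n<0,\qquad \lambda_n(p)=+\infty\ \text{ for }n\ge k(p).$$
A tuple $\ell=(\ell_0,\dots,\ell_{Nd-1})\in[-\infty,+\infty]^{Nd}$ is a {\it limit spectrum} at $p_0$ if there are problems $p_i\to p_0$ with $\lambda_n(p_i)\to\ell_n$ for $0\le n<Nd$. Our aim is to find all limit spectra.

We first recall what is known. For differential equations, Everitt, M\"oller and Zettl [3] showed that $\lambda_n$ can jump when the BC varies, and Kong, Wu and Zettl [8] described all the jumps for $d=1$. Hu, Liu, Wu and Zhu treated every $d$, and expressed the size of a jump as a difference of inertia indices [6] and as a Maslov index [7].

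For difference equations, Shi and Chen [11] proved that a classical SLP has $(N-2)d+r$ eigenvalues, where
$$r=\rank\tilde B,\qquad \tilde B=(A_1R_0+B_1,\,B_2).\eqno(1.5)$$
Zhu and Shi [12] determined the limits of $\lambda_n$ for classical problems with $d=1$, in the spaces of the SLEs, of the BCs and of the SLPs. Ren and Zhu [10] considered classical problems of any dimension, using the inertia of a Hermitian matrix to separate the different kinds of jumps. Their result is complete for a fixed SLE. For a fixed BC it requires a non-degeneracy assumption, and they describe it as partial.

Our main result, Theorem 5.1, makes no assumption on $p_0$. It states that a non-decreasing tuple $\ell$ is a limit spectrum at $p_0$ {\it if and only if}
$$\lambda_{n-j}(p_0)\le\ell_n\le\lambda_{n-j+s(p_0)}(p_0),\qquad 0\le n<Nd,\eqno(1.6)$$
for some integer $j$ with $0\le j\le a(p_0)$. It is a limit along classical problems if and only if one can take $b(p_0)\le j\le a(p_0)$. The integers $a$ and $b$ are differences of inertia indices of explicit matrices. If all $W_n>0$, then $b=0$ and $a=2d-r+\sum_{n=1}^{N-1}\dim\ker R_n$. Two scalar examples illustrate the statement.

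\head{Example 1.1.} Let $d=1$, $N=3$, $R_n=W_n=1$, $Q_n=0$, with the BC $y_3=-y_0-u_0$, $u_3=2y_0+u_0$. Here $r=1$, $s=0$ and $a=1$. For $\lambda=2$ the equation reads $y_{n+1}=-y_{n-1}$, and all its solutions satisfy the BC. So $\lambda_0=\lambda_1=2$, and the limit spectra are $(2,2,+\infty)$ and $(-\infty,2,2)$. Thus $\lambda_1$ is continuous at this problem, although the problem has fewer than $N$ eigenvalues. The discontinuity assertion of [12, Theorem 5.5] therefore needs an exception at multiple eigenvalues; the limit formulas of [12] are not affected. Corollary 5.1 gives the exact criterion.

\head{Example 1.2.} Let $d=1$, $N=2$, $R_n=Q_n=0$, $W_n=1$, with the BC $y_0=y_2$, $u_0=u_2$. Here $s=1$, $b=0$, $a=2$, and $0$ is the only eigenvalue. The limit spectra, all of which are reached along classical problems, form the set
$$\big([0,+\infty]\times\{+\infty\}\big)\cup\big([-\infty,0]\times[0,+\infty]\big)\cup\big(\{-\infty\}\times[-\infty,0]\big).$$

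The results go beyond [10, 12] in three respects. {\bf First}, for a fixed BC the non-degeneracy assumption is removed. {\bf Second}, the whole closure of the space of problems is treated. Up to a change of variables it contains discrete Hamiltonian systems and higher-order Sturm-Liouville equations, and continua of limits occur in it. {\bf Third}, sharp rates are obtained: the eigenvalues that blow up near a classical problem are found up to a bounded error, and an optimal H\"older estimate holds wherever $s=0$.

Instead of following eigenvalue branches, we represent the problem by a Hermitian pencil and count negative squares. Two tools are classical: the reduction of a pencil with a semi-definite weight (cf.\ Fix and Heiberger [5]), and the bordering argument behind the converse of Cauchy's interlacing theorem (cf.\ Fan and Pall [4]). For generic low-rank perturbations of singular Hermitian pencils, see [9]. The main work here is to realize every solution of (1.6) by arbitrarily small perturbations that are again SLPs, while controlling how many eigenvalues escape to $-\infty$.

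Section 2 sets up the pencil and proves that (1.6) is necessary. The BC is fixed in Section 3, and the SLE is fixed in Section 4. In Section 5 both vary and the main theorem is proved.

\sect{2. Preliminaries}

This section has three parts, devoted to the space of problems, to the eigenvalues of one problem, and to the eigenvalue functions.

\sect{2.1. Space of the problems}

Let $\overline\Omega$ be the set of all $\omega=(R_0,\dots,R_{N-1},Q_1,\dots,Q_N,W_1,\dots,W_N)$ with Hermitian entries and $W_n\ge0$, in the Euclidean topology. It is the closure of the set $\Omega$ of classical SLEs. Let $\mathcal B$ be the space of pairs $(A,B)$ satisfying (1.4), modulo left multiplication by invertible matrices. These are the topologies of [10, 12]; the coefficient $P_N$ has no influence on the eigenvalues and is omitted.

By (1.4), $(B-iA)(B-iA)^*=AA^*+BB^*>0$. Hence $B-tA$ is invertible for all but finitely many real $t$. Fix such a $t$. Then the given BC and all nearby ones can be written as
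$$U=\Theta\xi,\qquad \xi:=Y+tU,\eqno(2.1)$$
where $\Theta=-(B-tA)^{-1}A$ is Hermitian. Every Hermitian $\Theta$ defines a BC in this way, so $\Theta$ is a local coordinate on $\mathcal B$. All local arguments use one such coordinate.

It is useful to allow also the Hamiltonian systems
$$\nabla y_n=C_ny_n+R_{n-1}u_{n-1},\qquad \nabla u_n=(Q_n-\lambda W_n)y_n-C_n^*u_{n-1},\qquad 1\le n\le N,\eqno(2.2)$$
with $I-C_n$ invertible. Let $\mathcal H$ be the space of the problems (2.2), (1.3). The definitions of Section 1 apply to them unchanged.

\head{Lemma 2.1.} {\it There is a continuous retraction of $\mathcal H$ onto $\overline\Omega\times\mathcal B$ that preserves all $\lambda_n$ and maps classical problems to classical ones. Hence the limit spectra at $p_0\in\overline\Omega\times\mathcal B$, and those along classical problems, are the same in the two spaces.}

\head{Proof.} We use a standard change of variables. Put $G_0=I$, $G_n=(I-C_n)^{-1}G_{n-1}$, $y_n=G_ny_n'$ and $u_n=(G_n^*)^{-1}u_n'$. Then (2.2) becomes (1.2) with coefficients $G_n^{-1}R_n(G_n^*)^{-1}$, $G_n^*Q_nG_n$ and $G_n^*W_nG_n$. The matrices of the BC become $A\diag(I,G_N)$ and $B\diag(I,(G_N^*)^{-1})$, which satisfy (1.4). \hfill$\Box$

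\head{Remark 2.1.} Sturm-Liouville difference equations of higher order are systems (2.2) with singular $R_n$ and $W_n$; see [1]. So Theorems 2.1 and 5.2 below apply to them.

\sect{2.2. Counting the eigenvalues}

For a Hermitian form $G$, let $n_-(G)$, $n_0(G)$, $n_+(G)$ be its inertia indices, $n_\le=n_-+n_0$, and $\ker G$ its null space. The following facts are standard.

\head{Lemma 2.2.} {\it
\begin{itemize}
\item[\rm(i)] If $G'$ is close to $G$, then $n_\pm(G')\ge n_\pm(G)$ and $n_\le(G')\le n_\le(G)$.
\item[\rm(ii)] Adding a positive semi-definite form of rank $m$, or restricting to a subspace of codimension $m$, lowers each of $n_-$ and $n_\le$ by a number between $0$ and $m$.
\item[\rm(iii)] Let $V$ be a subspace and $V^\perp$ its $G$-orthogonal complement. Then $\ker(G|_{V^\perp})=(V\cap V^\perp)+\ker G$ and $n_\le(G)=n_-(G|_V)+n_\le(G|_{V^\perp})$.
\end{itemize}}

\head{Proof.} Parts (i) and (ii) follow from the min-max principle. The first formula in (iii) follows from $V^{\perp\perp}=V+\ker G$. For the second, factor out $\ker G$ and split off a maximal non-degenerate subspace of $V$. Then $G$ is non-degenerate and vanishes on $V$, so $G|_{V^\perp}$ has $n_0=\dim V$ and $n_-=n_-(G)-\dim V$. \hfill$\Box$

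\head{Lemma 2.3} (cf.\ [5]). {\it Let $H$ and $M\ge0$ be Hermitian, $S=\ker H\cap\ker M$, and let $K$ be the restriction of the form $H$ to $\ker M$. In a basis independent of $\lambda$, the form $H-\lambda M$ is the direct sum of
\begin{itemize}
\item the zero form on $S$ and some $1\times1$ blocks $\pm1$;
\item $1\times1$ blocks $\mu_i-\lambda$, with $\mu_i\in\R$, on basis vectors $v_i$;
\item blocks $\left(\begin{smallmatrix}-\lambda&1\\1&0\end{smallmatrix}\right)$ on pairs of basis vectors $(e_l',e_l)$.
\end{itemize}
The space $\ker K$ is spanned by $S$ and the $e_l$. For real $\lambda$ and all small $\eps>0$,
$$n_-(H-\lambda M)=\#\{i:\mu_i<\lambda\}+n_\le(K)-\dim S,\eqno(2.3)$$
$$n_\le(H+\eps M)=n_-(H)+\dim S.\eqno(2.4)$$}

\head{Proof.} Split off $S$. Next split off, $H$-orthogonally, a maximal subspace of $\ker M$ on which $H$ is non-degenerate. This gives the blocks $\pm1$. In the remaining space the form $H$ vanishes on $V_0=\ker M$, and $V_0\cap\ker H=0$. So the $H$-orthogonal complement of $V_0$ can be written $V_0\oplus V_1$ and has codimension $\dim V_0$. Choose a complement $V_2$ of it that is $M$-orthogonal to $V_1$. Then $M>0$ on $V_1\oplus V_2$, and $H$ pairs $V_2$ with $V_0$ perfectly. By adding vectors of $V_0$ to bases of $V_1$ and $V_2$, which does not affect $M$, we achieve $H(V_1,V_2)=H(V_2,V_2)=0$. Now diagonalize on $V_1$, and take an $M$-orthonormal basis $e_l'$ of $V_2$ with its dual basis $e_l$ of $V_0$.

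There are $n_-(K)$ blocks $-1$, and $n_0(K)-\dim S$ blocks of size two, each with one negative square. This gives (2.3). Since (2.3) is left-continuous in $\lambda$, and $n_0(H-\lambda M)=\dim S$ away from the $\mu_i$, (2.4) follows. \hfill$\Box$

\medskip
Let $X$ be the space of vectors $x=(y_1,\dots,y_N,u_0,\dots,u_N,\xi)$, with $y_n,u_n\in\C^d$ and $\xi=(\xi',\xi'')\in\C^{2d}$. For $p\in\mathcal H$ define Hermitian matrices $H_p$ and $M_p$ by $x^*M_px=\sum_{n=1}^Ny_n^*W_ny_n$ and
$$\begin{aligned}x^*H_px={}&\sum_{n=1}^N\Big(2\operatorname{Re}\big[u_{n-1}^*(I-C_n)y_n-u_n^*y_n\big]+y_n^*Q_ny_n-u_{n-1}^*R_{n-1}u_{n-1}\Big)\\&+2\operatorname{Re}U^*\xi-tU^*U-\xi^*\Theta\xi.\end{aligned}\eqno(2.5)$$
Put $y_0:=tu_0-\xi'$. In the system $(H_p-\lambda M_p)x=0$, the rows of $u_0,\dots,u_{N-1}$ and $y_1,\dots,y_N$ are the equations (2.2). The row of $u_N$ is $\xi''=y_N+tu_N$, and the row of $\xi$ is $U=\Theta\xi$. Thus $\ker(H_p-\lambda M_p)$ is the solution space of $p$. By Lemma 2.3, $s(p)=\dim S$, and the eigenvalues of $p$ are the numbers $\mu_i$. In particular they are real and $k(p)\le\rank M_p\le Nd$.

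Let $Z=\{x:y_1=\dots=y_N=0\}\subset\ker M_p$. Let $K_p$ and $F_p$ be the restrictions of the form $H_p$ to $\ker M_p$ and to $Z$. Define
$$\sigma(p)=n_\le(K_p),\quad \tau(p)=n_\le(F_p),\quad \rho(p)=n_-(F_p),\qquad a=\sigma-\rho,\quad b=\sigma-\tau.\eqno(2.6)$$
Then $\rho\le\tau\le\sigma$, and $\sigma=\tau$ if all $W_n>0$. From the rows just described,
$$\ker F_p=\{x\in Z:\ R_nu_n=0\ (1\le n<N),\ \ \tilde BU=0,\ \ \xi=\diag(R_0,0)U+tU\}.\eqno(2.7)$$
Hence $a-b=2d-r+\sum_{n=1}^{N-1}\dim\ker R_n$.

The numbers $a$ and $b$ do not depend on $t$. Indeed, apply Lemma 2.2(iii) to $K_p$ and $F_p$, with $V$ the space of the variable $\xi$. It shows that $b$ can be computed on the subspace $U=\Theta\xi$. There the pair $(\xi-tU,U)$ runs over the solutions $(Y,U)$ of $AY+BU=0$, and the second line of (2.5) equals $U^*Y$.

For real $\lambda$, let $\mathcal N_p(\lambda)$ be the number of eigenvalues less than $\lambda$. For every integer $n$,
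$$\lambda_n(p)<\lambda\iff\mathcal N_p(\lambda)>n.\eqno(2.8)$$
By (2.3),
$$\nu_p(\lambda):=n_-(H_p-\lambda M_p)=\mathcal N_p(\lambda)+\sigma(p)-s(p).\eqno(2.9)$$
Since $Z$ has codimension $Nd$, Lemma 2.2(ii) gives
$$\nu_p(+\infty)=k(p)+\sigma(p)-s(p)\le Nd+\rho(p).\eqno(2.10)$$
Equality holds if all $W_n>0$, because $\nu_p(+\infty)=\rank M_p+n_-(K_p)$ by Lemma 2.3.

\sect{2.3. Jumps of the eigenvalue functions}

\head{Theorem 2.1.} {\it Let $p_0\in\mathcal H$ and $j(p)=\sigma(p_0)-\sigma(p)$. For $p$ near $p_0$ one has $0\le j(p)\le a(p_0)$, and $j(p)\ge b(p_0)$ if $p$ is classical. If $p_i\to p_0$ and $j(p_i)=j$ for all $i$, then for every $n$
$$\lambda_{n-j}(p_0)\le\liminf_{i\to\infty}\lambda_n(p_i)\le\limsup_{i\to\infty}\lambda_n(p_i)\le\lambda_{n-j+s(p_0)}(p_0).$$
In particular, $\lambda_n(p_i)\to\lambda_{n-j}(p_0)$ if $s(p_0)=0$.}

\head{Proof.} Let $\lambda\in\R$ not be an eigenvalue of $p_0$. Then $n_\le(H_{p_0}-\lambda M_{p_0})=\nu_{p_0}(\lambda)+s(p_0)$, while $n_\le(H_p-\lambda M_p)\ge\nu_p(\lambda)+s(p)$. By Lemma 2.2(i), for $p$ near $p_0$,
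$$\nu_{p_0}(\lambda)\le\nu_p(\lambda)\le\nu_{p_0}(\lambda)+s(p_0)-s(p).\eqno(2.11)$$
With (2.9) this yields
$$\mathcal N_{p_0}(\lambda)+j(p)-s(p_0)\le\mathcal N_p(\lambda)\le\mathcal N_{p_0}(\lambda)+j(p).\eqno(2.12)$$
Taking $\lambda<\lambda_0(p_0)$ gives $j(p)\ge0$. Also $\sigma(p)\ge\rho(p)\ge\rho(p_0)$, so $j(p)\le a(p_0)$. If $p$ is classical, then $\sigma(p)=\tau(p)\le\tau(p_0)$, so $j(p)\ge b(p_0)$.

If $\lambda<\lambda_{n-j}(p_0)$, then (2.8) and (2.12) give $\mathcal N_{p_i}(\lambda)\le n$, that is, $\lambda_n(p_i)\ge\lambda$ for large $i$. If $\lambda>\lambda_{n-j+s(p_0)}(p_0)$, they give $\mathcal N_{p_i}(\lambda)>n$, that is, $\lambda_n(p_i)<\lambda$. \hfill$\Box$

\head{Theorem 2.2.} {\it Let $p_0\in\mathcal H$, and let $j$ be an integer with $0\le j\le a(p_0)$. Every neighborhood of $p_0$ contains a problem $p$, with the same $C_n$, such that $j(p)=j$. If $j\le a(p_0)-\dim\ker B_2$, such a $p$ can be found with the BC of $p_0$. If $j\ge b(p_0)$, such a $p$ can be found that is classical.}

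\head{Proof.} Fix a small $\eps>0$ and change one diagonal entry at a time, in three stages. First add $\eps$ to the diagonal entries of all $W_n$. Then subtract $\eps$ from those of all $R_n$, and finally from those of $\Theta$. A step of the first stage restricts $K$ to a subspace of codimension at most one. After that stage $K=F$, and each further step adds a positive form of rank one. So each step lowers $\sigma$ by $0$ or $1$. By (2.4) and (2.7), the values of $\sigma$ at the ends of the three stages are
$$\tau(p_0),\qquad \rho(p_0)+\dim\ker B_2,\qquad \rho(p_0).$$
This proves the first two assertions. If $j\ge b(p_0)$, we may choose $p$ in this chain with all $W_n>0$. Replace each of its $R_n$ by $R_n+\eps'I$ with $\eps'>0$ small. The problem becomes classical, and $\sigma$ is unchanged by Lemma 2.2(i),(ii). \hfill$\Box$

\sect{3. The $n$-th eigenvalue function in the space of the SLEs}

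In this section an arbitrary BC is fixed. Let $\mathcal U\subset\C^d$ be the space of all $u_0$ for which (1.3) holds with $y_N=0$ and some $y_0$, $u_N$. Equivalently, $\mathcal U=\{u_0:B_1u_0\in\operatorname{ran}(A_1,B_2)\}$. By (2.1), any two solutions of (1.3) satisfy $U'^*Y=Y'^*U$. When $y_N=y_N'=0$ this reads $u_0'^*y_0=y_0'^*u_0$. So $T[u_0]:=u_0^*y_0$ is a well-defined Hermitian form on $\mathcal U$, depending only on the BC. Put
$$D(\omega)[u]=T[u]+u^*R_0u,\qquad u\in\mathcal U.$$
For a given $\omega_0\in\Omega$ and integers $j,j'\ge0$, let
$$\mathcal E_{j,j'}=\{\omega\in\Omega:\ n_-(D(\omega))=n_-(D(\omega_0))+j,\ \ n_+(D(\omega))=n_+(D(\omega_0))+j'\}.$$

\head{Theorem 3.1.} {\it Fix any BC.
\begin{itemize}
\item[\rm(i)] For $\omega\in\Omega$, the number of eigenvalues is $(N-1)d+\rank B_2-n_0(D(\omega))$.
\item[\rm(ii)] The sets $\mathcal E_{j,j'}$ with $j+j'\le n_0(D(\omega_0))$ cover a neighborhood of $\omega_0$, and each has $\omega_0$ in its closure. As $\omega\to\omega_0$ in $\mathcal E_{j,j'}$, the first $j$ eigenvalues tend to $-\infty$, the last $j'$ tend to $+\infty$, and the others satisfy $\lambda_n(\omega)\to\lambda_{n-j}(\omega_0)$.
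\item[\rm(iii)] All eigenvalue functions are continuous on the whole of $\Omega$ if and only if either $\mathcal U=0$, or $\mathcal U=\C^d$ and $T=0$.
\end{itemize}}

\head{Proof.} Here $s=0$ and $K=F$. Apply Lemma 2.2(iii) to $F$ and $V=\{x\in Z:u_0=0\}$. The form $F|_V$ is the direct sum of $-R_1,\dots,-R_{N-1}$ and a form independent of $\omega$. So $n_-(F|_V)$ is locally constant on $\Omega$. The space $V^\perp$ is given by
$$u_1=\dots=u_{N-1}=0,\qquad \xi''=tu_N,\qquad U=\Theta\xi.$$
It is independent of $\omega$ and consists of the solutions of (1.3) with $y_N=0$. The map $x\mapsto u_0$ takes it onto $\mathcal U$, and on it
$$F[x]=u_0^*(-R_0u_0+\xi'-tu_0)=-D(\omega)[u_0].$$
Therefore $\sigma=n_-(F|_V)+\dim V^\perp-n_-(D)$, and near $\omega_0$
$$\sigma(\omega_0)-\sigma(\omega)=n_-(D(\omega))-n_-(D(\omega_0)).\eqno(3.1)$$

By the first formula of Lemma 2.2(iii), $x\mapsto u_0$ maps $\ker F$ onto $\ker D$. By (2.7) its kernel there has dimension $\dim\ker B_2$. Equality in (2.10) gives $k=Nd-n_0(F)$, and (i) follows.

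The covering statement in (ii) is Lemma 2.2(i). To reach $\mathcal E_{j,j'}$, add to $R_0$ a small Hermitian matrix with range in $\ker D(\omega_0)$, having $j$ negative and $j'$ positive eigenvalues. The limits follow from (i), (3.1) and Theorem 2.1.

By (ii), all eigenvalue functions are continuous on $\Omega$ exactly when $D$ is non-degenerate for every invertible $R_0$. This holds in the two cases named in (iii). If $T$ has an eigenvalue $\theta\ne0$, then $R_0=-\theta I$ makes $D$ degenerate. If $T=0$ and $0\ne\mathcal U\ne\C^d$, so does the reflection exchanging a unit vector of $\mathcal U$ with a unit vector orthogonal to $\mathcal U$. \hfill$\Box$

\head{Theorem 3.2.} {\it Let $p_0\in\overline\Omega\times\mathcal B$ with $s(p_0)=0$. When the BC is fixed and the SLE varies in $\overline\Omega$, the limit spectra at $p_0$ are exactly the tuples $(\lambda_{n-j}(p_0))_n$ with $0\le j\le a(p_0)-\dim\ker B_2$.}

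\head{Proof.} By (2.7), $\sigma(p)\ge\rho(p)+n_0(F_p)\ge\rho(p_0)+\dim\ker B_2$ for nearby $p$ with the same BC. Now apply Theorems 2.1 and 2.2. \hfill$\Box$

\sect{4. The $n$-th eigenvalue function in the space of the BCs}

For a fixed classical SLE, the limits of $\lambda_n$ are known from [10, 12]. We determine how fast the eigenvalues blow up.

Let $\omega\in\Omega$, and let $m_-(\omega)$ and $m_+(\omega)$ be its least and greatest eigenvalues for the Neumann BC $U=0$. For any BC, consider the values $\theta$ for which the $2d\times2d$ matrix
$$A-\theta\,\tilde B\diag(W_1,W_N)\eqno(4.1)$$
is singular, each counted according to the dimension of the kernel.

\head{Theorem 4.1.} {\it There are exactly $r$ such values, and they are real. Arrange them, together with $(N-2)d$ zeros, as $\theta_0\le\dots\le\theta_{k-1}$. Then for every BC
$$m_-(\omega)\le\lambda_n-\theta_n\le m_+(\omega),\qquad 0\le n<k.\eqno(4.2)$$
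Both constants are optimal for every $\omega\in\Omega$.}

\head{Proof.} Write $y=(y_1,\dots,y_N)$, $\Gamma y=(-y_1,y_N)$ and $W=\diag(W_1,\dots,W_N)$. Define a Hermitian matrix $L$ by
$$y^*Ly=\sum_{n=1}^{N-1}(\Delta y_n)^*R_n^{-1}\Delta y_n+\sum_{n=1}^Ny_n^*Q_ny_n.$$
Eliminating $u_1,\dots,u_{N-1}$ and $y_0=y_1-R_0u_0$ turns the problem into
$$Ly-\Gamma^*U=\lambda Wy,\qquad A\Gamma y+\tilde BU=0.\eqno(4.3)$$
In particular $m_-W\le L\le m_+W$. Since $\Gamma^*$ is injective, a solution is determined by $y$.

The pair $(A,\tilde B)$ satisfies (1.4). So the second equation means that $\Gamma y=\tilde B^*\eta$ and $U=-A^*\eta$ for some $\eta$. Let $\mathcal D=\{y:\Gamma y\in\operatorname{ran}\tilde B^*\}$, which has dimension $(N-2)d+r$. Then $\beta[y]=\eta^*\tilde BA^*\eta$ is a well-defined Hermitian form on $\mathcal D$. For $y\in\mathcal D$ the second equation determines $U$ modulo $\ker\tilde B$, and $\Gamma^*\ker\tilde B$ is the Euclidean orthogonal complement of $\mathcal D$. Hence (4.3) is the eigenvalue problem of the form $L+\beta$ relative to $W$ on $\mathcal D$.

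The same reasoning applies with $L$ replaced by $0$. Then the first equation of (4.3) splits into $\lambda y_n=0$ for $1<n<N$ and $U=-\lambda\diag(W_1,W_N)\Gamma y$. So the eigenvalues of $\beta$ relative to $W$ on $\mathcal D$ are $(N-2)d$ zeros and the values defined by (4.1). This proves the first assertion, and (4.2) follows from the min-max principle. For the Neumann BC all $\theta_n$ vanish, so both bounds are attained. \hfill$\Box$

\head{Remark 4.1.} The numbers $m_\pm$ are continuous on $\Omega$. So along any approach to a classical problem, even if the SLE and the BC both vary, an eigenvalue that blows up satisfies $\lambda_n=\theta_n+O(1)$. Up to a bounded error it depends only on the BC, $R_0$, $W_1$ and $W_N$. In [12, Example 1.1] the unbounded value of $\theta$ is $\cos\alpha/(\cos\alpha+\sin\alpha)$, and $m_-=0$, $m_+=2$.

\medskip
For a non-classical SLE the possible jumps are as follows.

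\head{Theorem 4.2.} {\it Let $p_0\in\overline\Omega\times\mathcal B$ with $s(p_0)=0$, and let $V=\{x\in\ker K_{p_0}:\xi=0\}$. When the SLE is fixed and the BC varies, the limit spectra at $p_0$ are exactly the tuples $(\lambda_{n-j}(p_0))_n$ with $0\le j\le n_0(K_{p_0})-\dim V$.}

\head{Proof.} The BC enters $K_p$ only through $-\xi^*\Theta\xi$, so $V\subset\ker K_p$. Hence $\sigma(p)\ge n_-(K_{p_0})+\dim V$ near $p_0$. Subtract a small $\eps>0$ from the diagonal entries of $\Theta$ one at a time. Each step lowers $\sigma$ by $0$ or $1$, and by (2.4) the final value is $n_-(K_{p_0})+\dim V$. Now apply Theorem 2.1. \hfill$\Box$

\sect{5. The $n$-th eigenvalue function in the space of the SLPs}

We now let the SLE and the BC vary together. The main theorem rests on a perturbation that lowers $s$ by one and changes the counting function in a prescribed way.

Let $p_0\in\mathcal H$, and write $H$, $M$, $S$, $K$, $F$, $s$ for the objects attached to it. Let $X_n\subset X$ be the coordinate space of $(u_{n-1},y_n)$, and $\pi_n$ the coordinate projection onto it, $1\le n\le N$. By (2.5), adding to $H$ any small Hermitian matrix supported on $X_n$ amounts to changing $R_{n-1}$, $C_n$ and $Q_n$. This is the reason for working in $\mathcal H$.

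A solution of (2.2) is determined by $(u_{n-1},y_n)$, so each $\pi_n$ is injective on $S$. Suppose that $s\ge1$, and let $\varphi\ne0$ be a linear functional on $S$. We can then choose $\zeta_n\in X_n$ with
$$\zeta_n^*x=\varphi(x)\qquad\text{for all }x\in S,\quad 1\le n\le N.$$

\head{Lemma 5.1.} {\it Let
$$g(\lambda)=c-f\lambda+\sum_{i=0}^{k(p_0)-1}\frac{c_i}{\lambda-\lambda_i(p_0)}\not\equiv0,\qquad c\in\R,\quad f\ge0,\quad c_i\ge0.\eqno(5.1)$$
Consider either of the following perturbations.
\begin{itemize}
\item[\rm(I)] Fix $m$, and assume that $f=0$ or that the $u_{m-1}$-component of $\zeta_m$ is zero. Put
$$H_\eps=H+\eps E+\eps^2c\,\zeta_m\zeta_m^*,\qquad M_\eps=M+\eps^2f\,\zeta_m\zeta_m^*.$$
\item[\rm(II)] Assume that $f>0$ and all $W_n>0$. Put
$$H_\eps=H+\eps E+(\eps\gamma+\eps^2c')\zeta_1\zeta_1^*-\eps\gamma\,\zeta_2\zeta_2^*,\qquad M_\eps=M.$$
\end{itemize}
One can choose a Hermitian matrix $E$ whose form vanishes on $\ker M$, and in {\rm(II)} numbers $\gamma>0$, $c'\in\R$, with the following properties. For small $\eps>0$ the pair $(H_\eps,M_\eps)$ belongs to a problem $p_\eps\in\mathcal H$ with $s(p_\eps)=s-1$, and $p_\eps\to p_0$. For each real $\lambda$ outside a finite set, and all sufficiently small $\eps$, the difference $\nu_{p_\eps}(\lambda)-\nu_{p_0}(\lambda)$ equals $1$ if $g(\lambda)<0$ and $0$ if $g(\lambda)>0$.}

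\head{Proof.} Take the basis of Lemma 2.3, and let $X'$ be the span of the basis vectors outside $S$. For a vector $v$ in the span of the $v_i$, to be chosen later, put
$$E=\sum_{n=1}^N\big(\zeta_n(M\pi_nv)^*+(M\pi_nv)\zeta_n^*\big).$$
The $n$-th term is supported on $X_n$, so both perturbations define problems in $\mathcal H$. The form $E$ vanishes on $\ker M$, and $Ex=\varphi(x)Mv$ for $x\in S$. Hence $H_\eps$ and $M_\eps$ annihilate $S'=\ker\varphi$.

To treat both cases together, set $\gamma=0$, $c'=c$, $f'=f$ in (I), and $f'=0$ in (II). Choose $z\in S$ with $\varphi(z)=1$, so that $X=S'\oplus X'\oplus\C z$. Use the basis of $X'$ followed by $z/\eps$. As $\eps\to0$, the matrix of the form $H_\eps-\lambda M_\eps$ on $X'\oplus\C z$ tends to
$$\begin{pmatrix}G(\lambda)&h\\h^*&c'-f'\lambda\end{pmatrix}.\eqno(5.2)$$
Here $G(\lambda)$ is the direct sum of the nonzero blocks in Lemma 2.3. The entries of $h$ are the numbers $x^*w$, where $x$ runs over the basis of $X'$ and
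$$w=Mv+\gamma(\zeta_1-\zeta_2).$$
The term $Mv$ contributes only to the entries $v_i^*w$. Since $\left(\begin{smallmatrix}-\lambda&1\\1&0\end{smallmatrix}\right)^{-1}=\left(\begin{smallmatrix}0&1\\1&\lambda\end{smallmatrix}\right)$, the Schur complement of $G(\lambda)$ in (5.2) is
$$c'-\gamma^2c_*-(f'+\gamma^2\delta)\lambda+\sum_i\frac{|v_i^*w|^2}{\lambda-\lambda_i(p_0)},\qquad \delta=\sum_l|e_l^*(\zeta_1-\zeta_2)|^2,\eqno(5.3)$$
where $c_*\in\R$ does not depend on $v$, $\gamma$, $c'$ or $\lambda$.

We claim that $\delta>0$ in (II). There $\ker M=Z$ and $K=F$, so $z\in\ker F$. The vector $e=\pi_2z$ has only a $u_1$-component. Since $N\ge2$, (2.7) shows that $e\in\ker F=\ker K$. Moreover $(\zeta_1-\zeta_2)^*e=-1$. But $\ker K$ is spanned by $S$ and the $e_l$, and $(\zeta_1-\zeta_2)^*$ vanishes on $S$. The claim follows.

In (II) choose $\gamma=(f/\delta)^{1/2}$ and $c'=c+\gamma^2c_*$. In both cases choose $v$ so that $v_i^*w=\sqrt{c_i}$, which is possible because the $v_i$ are $M$-orthonormal. Then (5.3) equals $g$. If $\lambda$ is neither an eigenvalue of $p_0$ nor a zero of $g$, the matrix (5.2) is invertible. It has $\nu_{p_0}(\lambda)+1$ negative eigenvalues if $g(\lambda)<0$, and $\nu_{p_0}(\lambda)$ otherwise. The approximating matrices have the same inertia for small $\eps$. This gives the value of $\nu_{p_\eps}(\lambda)$. It also gives $\ker(H_\eps-\lambda M_\eps)=S'$, whence $s(p_\eps)=s-1$. \hfill$\Box$

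\head{Theorem 5.1.} {\it Let $p_0\in\overline\Omega\times\mathcal B$ be arbitrary. A non-decreasing tuple $\ell\in[-\infty,+\infty]^{Nd}$ is a limit spectrum at $p_0$ if and only if there is an integer $j$, $0\le j\le a(p_0)$, such that
$$\lambda_{n-j}(p_0)\le\ell_n\le\lambda_{n-j+s(p_0)}(p_0),\qquad 0\le n<Nd.\eqno(5.4)$$
It is a limit spectrum along classical problems if and only if {\rm(5.4)} holds for some $j$ with $b(p_0)\le j\le a(p_0)$.}

\head{Proof.} Necessity follows from Theorem 2.1, on passing to a subsequence along which $j(p_i)$ is constant. By Lemma 2.1, it is enough to prove sufficiency in $\mathcal H$. We do so for all $p_0\in\mathcal H$, and for both assertions together, by induction on $s+\dim\ker M$. If $s=0$, the result follows from Theorems 2.1 and 2.2. So let $s\ge1$, and let $\ell$ and $j$ satisfy (5.4). Put
$$\kappa=\sigma(p_0)-j,\qquad \mathcal N(\lambda)=\#\{n:\ell_n<\lambda\},\qquad \nu=\mathcal N+\kappa.$$
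Then $\rho(p_0)\le\kappa\le\sigma(p_0)$, and $j\ge b(p_0)$ means $\kappa\le\tau(p_0)$. By (2.10), $\mathcal N_{p_0}+j-s\le Nd$. So (5.4) and (2.8) give $\mathcal N_{p_0}+j-s\le\mathcal N\le\mathcal N_{p_0}+j$, that is,
$$\nu_{p_0}\le\nu\le\nu_{p_0}+s.\eqno(5.5)$$
The rest of the proof has three steps.

{\bf Step 1.} It suffices to find problems $p_\eps\to p_0$, with a smaller value of $s+\dim\ker M$ and a common value $s'=s(p_\eps)$, such that
$$\rho(p_\eps)\le\kappa\le\sigma(p_\eps),\qquad\text{and}\quad \kappa\le\tau(p_\eps)\ \text{ if }\ \kappa\le\tau(p_0),\eqno(5.6)$$
and such that, for each real $\lambda$ outside a finite set and all sufficiently small $\eps$,
$$\nu_{p_\eps}(\lambda)\le\nu(\lambda)\le\nu_{p_\eps}(\lambda)+s'.\eqno(5.7)$$

Indeed, put $j_\eps=\sigma(p_\eps)-\kappa$. By (5.6), $0\le j_\eps\le a(p_\eps)$, and $j_\eps\ge b(p_\eps)$ if $j\ge b(p_0)$. Condition (5.7) reads $\mathcal N_{p_\eps}+j_\eps-s'\le\mathcal N\le\mathcal N_{p_\eps}+j_\eps$. By (2.8) it implies
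$$\limsup_{\eps\to0}\lambda_{n-j_\eps}(p_\eps)\le\ell_n\le\liminf_{\eps\to0}\lambda_{n-j_\eps+s'}(p_\eps).$$
Let $\ell_n^\eps$ be the median of $\lambda_{n-j_\eps}(p_\eps)$, $\ell_n$ and $\lambda_{n-j_\eps+s'}(p_\eps)$. Then $\ell^\eps$ is non-decreasing, satisfies (5.4) for $p_\eps$ and $j_\eps$, and tends to $\ell$. By the induction hypothesis it is a limit spectrum at $p_\eps$, along classical problems if $j\ge b(p_0)$. A diagonal argument gives the same conclusion for $\ell$ at $p_0$.

{\bf Step 2.} We choose the function $g$. Let $\chi=\min\{1,\nu-\nu_{p_0}\}$. By (5.5) it takes values in $\{0,1\}$, and
$$\nu_{p_0}+\chi\le\nu\le\nu_{p_0}+\chi+s-1.\eqno(5.8)$$
It has finitely many upward jumps $\alpha$ and downward jumps $\beta$, which alternate. Since $\nu$ is non-decreasing, each $\beta$ is an eigenvalue of $p_0$. Put
$$g(\lambda)=\pm\prod_\alpha(\lambda-\alpha)\Big/\prod_\beta(\lambda-\beta),$$
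with the sign chosen so that, away from the jumps, $g<0$ exactly where $\chi=1$.

At each $\beta$ the sign of $g$ changes from negative to positive, so the residue is positive. The degree of the numerator exceeds that of the denominator by at most one. If it does exceed it, the last jump is upward, and $g<0$ near $+\infty$. Thus $g$ has the form (5.1). By (5.8), any family given by Lemma 5.1 for this $g$ satisfies (5.7) with $s'=s-1$. It also lowers $s+\dim\ker M$.

{\bf Step 3.} We arrange (5.6), distinguishing four cases. Recall that $E$ contributes nothing to $K_{p_\eps}$ or $F_{p_\eps}$.

{\it Case 1: $j=0$.} Near $-\infty$ we have $\nu\ge\sigma(p_0)>\sigma(p_0)-s=\nu_{p_0}$. So $g<0$ there, which forces $f=0$ and $c\le0$. Use (I) with any $\varphi$ and $m$. The forms $K$ and $F$ do not increase, so $\sigma$ and $\tau$ do not decrease. Also $\rho(p_\eps)\le\tau(p_\eps)\le\tau(p_0)\le\kappa$ by Lemma 2.2(i). Thus (5.6) holds.

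In the remaining cases $j\ge1$, so $\kappa\le\sigma(p_0)-1$.

{\it Case 2: $S\not\subset Z$.} Some vector of $S$ has $y_m\ne0$ for some $m$. Choose $\zeta_m$ with only a $y_m$-component such that $\varphi=\zeta_m^*|_S\ne0$, and use (I). Then $F$ is unchanged, and so are $\rho$ and $\tau$. If $f>0$, then $K$ is restricted to the hyperplane $\zeta_m^*x=0$. If $f=0$, then $K$ is changed by a form of rank at most one. Either way $\sigma(p_\eps)\ge\sigma(p_0)-1\ge\kappa$.

{\it Case 3: $S\subset Z$ and some $W_m$ is singular.} Here we do not use Lemma 5.1. Replace $W_m$ by $W_m+\eps\eta\eta^*$, where $0\ne\eta\in\ker W_m$. This lowers $\dim\ker M$ by one, leaves $S$ and $F$ unchanged, and lowers $\sigma$ by at most one. So (5.6) holds. Condition (5.7), with $s'=s$, follows from (2.11) and (5.5).

{\it Case 4: all $W_n>0$.} Take any $\varphi$, and use (I) if $f=0$ and (II) if $f>0$. Then $M$ is unchanged, so $K=F$ for $p_0$ and for $p_\eps$. The form $F$ is changed by at most one positive and at most one negative term of rank one. Hence
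$$\sigma(p_\eps)=\tau(p_\eps)\ge\sigma(p_0)-1\ge\kappa,\qquad \rho(p_\eps)\le\rho(p_0)+1.$$
If $\chi=0$ near $+\infty$, then $f=0$ and $c\ge0$, so $\rho(p_\eps)\le\rho(p_0)\le\kappa$. If $\chi=1$ near $+\infty$, then equality in (2.10) gives
$$Nd+\kappa\ge\nu(+\infty)\ge\nu_{p_0}(+\infty)+1=Nd+\rho(p_0)+1,$$
and again $\rho(p_\eps)\le\kappa$. So (5.6) holds, and the induction is complete. \hfill$\Box$

\head{Corollary 5.1.} {\it Let $p_0\in\overline\Omega\times\mathcal B$, $a=a(p_0)$, $s=s(p_0)$ and $0\le n<Nd$. The set of all limit values of $\lambda_n$ at $p_0$ is
$$\{\lambda_{n-a}(p_0),\dots,\lambda_n(p_0)\}\quad\text{if }s=0,\qquad\quad [\lambda_{n-a}(p_0),\lambda_{n+s}(p_0)]\quad\text{if }s\ge1.$$
Hence $\lambda_n$, as a function with values in $[-\infty,+\infty]$, is continuous at $p_0$ if and only if $\lambda_{n-a}(p_0)=\lambda_{n+s}(p_0)$. For a classical problem this condition reads $\lambda_{n-2d+r}(p_0)=\lambda_n(p_0)$.}

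\head{Proof.} By compactness and Theorem 5.1, each limit value lies in one of the intervals $[\lambda_{n-j}(p_0),\lambda_{n-j+s}(p_0)]$, $0\le j\le a$. Conversely, let $\mu$ lie in the $j$-th interval, and let $\ell_m$ be the median of $\lambda_{m-j}(p_0)$, $\mu$ and $\lambda_{m-j+s}(p_0)$. Then $\ell$ is non-decreasing, satisfies (5.4), and has $\ell_n=\mu$. The union of these intervals is the stated set. \hfill$\Box$

\medskip
The last result measures the speed of convergence in Theorem 2.1. Distances are taken in the coordinates of Section 2.1, and $1/(\pm\infty)=0$.

\head{Theorem 5.2.} {\it Let $p_0\in\mathcal H$ with $s(p_0)=0$, and let $\mu\in\R$ not be an eigenvalue of $p_0$. There is a constant $C$ such that, for $p$ near $p_0$ and $0\le n<Nd$,
$$\left|\frac1{\lambda_n(p)-\mu}-\frac1{\lambda_{n-j(p)}(p_0)-\mu}\right|\le C\,|p-p_0|^{1/2}.$$
The exponent $1/2$ cannot be increased in general. If all the weights of $p_0$ are positive definite, it can be replaced by $1$, which is again optimal.}

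\head{Proof.} For $p$ near $p_0$ the matrix $H_p-\mu M_p$ is invertible. The nonzero eigenvalues of the Hermitian matrix
$$J_p=M_p^{1/2}(H_p-\mu M_p)^{-1}M_p^{1/2}$$
are the numbers $1/(\lambda_n(p)-\mu)$, $0\le n<k(p)$. Put $m=n-\mathcal N_p(\mu)$. If $m\ge0$, then $1/(\lambda_n(p)-\mu)$ is the positive part of the $(m+1)$-th largest eigenvalue of $J_p$. If $m<0$, then $1/(\mu-\lambda_n(p))$ is the positive part of the $|m|$-th largest eigenvalue of $-J_p$. By (2.12), $m=n-j(p)-\mathcal N_{p_0}(\mu)$. So the same description, with the same $m$, holds for $\lambda_{n-j(p)}(p_0)$ and $J_{p_0}$. By Weyl's inequality, the left side of the estimate is at most $\|J_p-J_{p_0}\|$. It remains to recall that the square root is $1/2$-H\"older on positive semi-definite matrices and smooth on positive definite ones, and to apply this to each $W_n$.

For sharpness take $d=1$, $N=2$, $R_n=1$, $Q_n=-1$, $W_1=1$, $W_2=\eps$ and the BC $U=0$. The eigenvalues are $\pm\eps^{-1/2}$ for $\eps>0$, while $s=k=0$ for $\eps=0$. In the example of Remark 4.1 an eigenvalue has exact order $|\alpha-3\pi/4|^{-1}$, so the exponent $1$ is also optimal. \hfill$\Box$

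\head{Remark 5.1.} When $s(p_0)\ge1$, the construction in Theorem 5.1 moves both the SLE and the BC. If one of them is frozen at such a point, (5.4) is still necessary, but we do not claim that it is sufficient. This situation does not arise for classical problems.

\sect{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\item M. Bohner, Discrete linear Hamiltonian eigenvalue problems, Comput. Math. Appl. 36 (1998) 179--192.
\item O. Do\v sl\'y, W. Kratz, Oscillation theorems for symplectic difference systems, J. Difference Equ. Appl. 13 (2007) 585--605.
\item W. N. Everitt, M. M\"oller, A. Zettl, Discontinuous dependence of the $n$-th Sturm-Liouville eigenvalue, Int. Ser. Numer. Math. 123 (1997) 145--150.
\item K. Fan, G. Pall, Imbedding conditions for Hermitian and normal matrices, Canad. J. Math. 9 (1957) 298--304.
\item G. Fix, R. Heiberger, An algorithm for the ill-conditioned generalized eigenvalue problem, SIAM J. Numer. Anal. 9 (1972) 78--88.
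\item X. Hu, L. Liu, L. Wu, H. Zhu, Singularity of the $n$-th eigenvalue of high dimensional Sturm-Liouville problems, J. Differ. Equ. 266 (2019) 4106--4136.
\item X. Hu, L. Liu, L. Wu, H. Zhu, On the $j$-th eigenvalue of Sturm-Liouville problem and the Maslov index, arXiv:1903.07943.
\item Q. Kong, H. Wu, A. Zettl, Dependence of the $n$-th Sturm-Liouville eigenvalue on the problem, J. Differ. Equ. 156 (1999) 328--354.
\item C. Mehl, V. Mehrmann, M. Wojtylak, Parameter-dependent rank-one perturbations of singular Hermitian or symmetric pencils, SIAM J. Matrix Anal. Appl. 38 (2017) 72--95.
\item G. Ren, H. Zhu, Jump phenomena of the $n$-th eigenvalue of discrete Sturm-Liouville problems with application to the continuous case, Proc. Roy. Soc. Edinburgh Sect. A, published online 2022; preprint version arXiv:1901.09375.
\item Y. Shi, S. Chen, Spectral theory of second-order vector difference equations, J. Math. Anal. Appl. 239 (1999) 195--212.
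\item H. Zhu, Y. Shi, Continuous dependence of the $n$-th eigenvalue on self-adjoint discrete Sturm-Liouville problem, arXiv:1505.07536.
\end{enumerate}

\end{document}
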